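\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\On}{{\mathcal O}^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cU}{\mathcal U}
\newcommand{\se}{\mathsf e}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\p}{\partial}

\begin{document}
\title[Hilbert schemes and the BKP hierarchy]
{Hilbert schemes of projective surfaces\\ and integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection numbers of Chern characters on the Hilbert schemes
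of points of any smooth projective surface are shown to be governed
by a cohomology-valued BKP hierarchy whose lattice step is the
canonical class. The $2$-Toda theorem of Li, Qin and Wang for the
affine plane is shown to extend to a projective surface exactly when
its canonical class is numerically trivial.
\end{abstract}

\maketitle

\section{Introduction}

Qin and Wang asked how the Hilbert schemes $\Xn$ of points on a
surface $X$ are related to integrable hierarchies (Question~5 in
Sect.~6 of \cite{QW1}). Li, Qin and Wang \cite{LQW3} gave an answer
for the affine plane with the one-dimensional torus preserving the
symplectic form. They showed that the intersection numbers of Chern
characters with two Heisenberg monomials form a $\tau$-function of
the $2$-Toda hierarchy. They used equivariant cohomology because in
ordinary cohomology the Chern character operators are usually
nilpotent, which left projective surfaces out of reach.

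The theorem was carried over in \cite{QW2} to minimal resolutions of
type $A$, where the equivariant canonical class is again zero. For
projective surfaces one has operator formulas and universality
theorems \cite{Lehn, EGL, LQW1, LQW2, LS}. There is also recent work
on the role of the canonical class in the Chern character operators
\cite{LiS}, on quasi-modularity and $q$-zeta values \cite{ACCX, Mo1},
and on the link with deformed Hurwitz theory \cite{Mo2}. To our
knowledge, no hierarchy of Toda or KP type has been found for the
Hilbert schemes of a general projective surface.

Our purpose is to give such a hierarchy for {\em every} smooth
projective surface, in {\em ordinary} cohomology, with no condition
on the canonical class $K$ or on the odd cohomology. Let
$\tau_X(x,t,s)$ be the generating function of \cite{LQW3}, formed on
$X$. The variables $x$ mark Chern characters, and $t,s$ mark
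Heisenberg monomials. One has $\log\tau_X=\int_XF$ for a potential
$F$ with values in $H^*(X)$, which is recovered from $\tau_X$ by
Poincar\'e duality. The equations of a hierarchy can be written in
terms of difference quotients of $F$. In this form they make sense
for a nilpotent lattice step.

We first determine the range of the theorem of \cite{LQW3}. The
potential $F$ solves the $2$-Toda hierarchy if and only if $K=0$ in
rational cohomology, and one may then take as step a square root of
$-E$, where $E=c_2(T_X)$ (Theorem~\ref{th:toda}). This covers the
plane of \cite{LQW3} as well as K3, abelian, Enriques and bielliptic
surfaces.

The main result, Theorem~\ref{th:main}, removes the condition on $K$.
It concerns the generating function $Z_X(x)$ of all intersection
numbers of Chern characters. These classes generate $H^*(\Xn)$, so
$Z_X$ determines the whole intersection theory. Let $U$ be the
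potential of $Z_X$, in the normalization (\ref{eq:U}). After an
explicit correction proportional to the top-degree class $E+2K^2$, it
solves the large BKP hierarchy (the Pfaff lattice) with step $K$.
Without the correction, $U$ satisfies
\begin{equation}\label{eq:intro}
\se_1+\se_3\left(\exp(-K\,U_{123})
+\frac{(E+2K^2)\,U_{123}^2}{6\,(1+\se_2)}\right)=0 .
\end{equation}
Here $U_{ij}$ and $U_{123}$ are difference quotients of $U$ along
Miwa shifts with parameters $z_1,z_2,z_3$, the variable $q$ counts
points, and the $\se_k$ are the elementary symmetric functions of the
three series $\sqrt{-q}\,(z_i-z_j)\exp(U_{ij})$, $ij=12,23,31$. A step
along the lattice replaces an ideal sheaf by its twist by the
canonical bundle. Equation (\ref{eq:intro}) and one initial condition
determine all the intersection numbers recursively in $n$.

The idea is that a surface sees only the monomials $1,K,K^2,E$. The
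potential is therefore determined by two one-dimensional tori acting
on the plane, with weights $(1,-1)$ and $(2,-1)$. The first is the
torus of \cite{LQW3} and gives determinants. The second gives
Pfaffians. Lemma~\ref{lem:key} joins the two cases into the single
equation (\ref{eq:intro}).

Several ingredients are known. Proposition~\ref{prop:univ} is a
universality statement in the manner of \cite{EGL, LQW2}, and for the
plane it is closely related to the polynomiality theorem of
\cite{CD}. Hierarchies with values in a Frobenius algebra appear in
\cite{SZ}. Pfaffian formulas for sums over partitions and their
relation to BKP are found in \cite{BR, AvM, vdL, OST}; a BKP theorem
for zonal Hurwitz series, in different variables, is in \cite{BCD}.
Lemmas~\ref{lem:zero} and \ref{lem:one} are the genus zero and genus
one formulas for the Toda chain (cf. \cite{MN, DW, DZ}). We include
proofs of these facts in the form needed. We should also say what is
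not proved. When $K\ne0$ our flows are in the variables $x$, and we
do not obtain a substitute for the Toda flows in $t$ and $s$.

The paper is arranged as follows. Sect.~\ref{sec:setup} defines the
generating functions, and Sect.~\ref{sec:potential} constructs the
potential. Sect.~\ref{sec:toda} treats the $2$-Toda hierarchy. In
Sect.~\ref{sec:genus} we compute the terms of genus zero and one. In
Sect.~\ref{sec:bkp} we prove the main theorem.

\section{The setup for Hilbert schemes of surfaces}\label{sec:setup}

\subsection{The surfaces}

We consider two kinds of surfaces $X$. The first is a smooth
connected projective surface over $\C$, with rational cohomology. The
second is the plane $\C^2$ with an action of $(\C^*)^2$ for which the
coordinate functions have weights $\ep_1,\ep_2$; here cohomology
means localized equivariant cohomology. Put $K=-c_1(T_X)$ and
$E=c_2(T_X)$. On a projective surface $K^3=KE=E^2=0$. On the plane
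$$K=\ep_1+\ep_2,\qquad E=\ep_1\ep_2,\qquad \int_X\alpha=\alpha/E .$$

\subsection{The Heisenberg algebra and the Chern characters}

Let $\fq_k(\alpha)$, for $k\ne0$ and $\alpha\in H^*(X)$, be the
Nakajima operators on $\bigoplus_nH^*(\Xn)$, with the conventions of
\cite{Lehn}. Thus $\fq_k$ adds $k$ points, its adjoint is
$(-1)^k\fq_{-k}$, and
$$[\fq_k(\alpha),\fq_l(\gamma)]=k\,\delta_{k,-l}\int_X\alpha\gamma .$$
We write $:\!\fq_{k_1}\cdots\fq_{k_r}\!\!:(\alpha)$ for the normally
ordered product evaluated on the push-forward of $\alpha$ along the
diagonal $X\to X^r$.

Let $\mathcal Z_n\subset\Xn\times X$ be the universal subscheme. For
homogeneous $\gamma$, let $P_k(\gamma)$ be $k!$ times the component
of degree $\deg\gamma+2k$ of
$$\pi_{1*}\big({\rm ch}(\mathcal O_{\mathcal Z_n})\cdot
\pi_2^*({\rm td}(X)\,\gamma)\big).$$
In particular $P_k(1)=k!\,{\rm ch}_k(\On)$. For projective $X$ these
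classes generate the ring $H^*(\Xn)$ \cite{LQW1}. Let $\fP_k(\gamma)$
be the cup product with $P_k(\gamma)$. Put $\mathfrak d=\fP_1(1)$ and
$\fq_1^{(j)}(\alpha)=({\rm ad}\,\mathfrak d)^j\fq_1(\alpha)$.

We use three facts due to Lehn \cite{Lehn}. See \cite{LQW1, LQW2} for
arbitrary classes $\gamma$, and \cite{Na} for the plane, where (L3)
is immediate in the basis of fixed points.
\begin{itemize}
\item[(L1)] The operator $\mathfrak d$ is a linear combination of the
operators $:\!\fq_{k}\fq_{l}\fq_{-k-l}\!\!:(1)$ and
$:\!\fq_k\fq_{-k}\!\!:(K)$, with rational coefficients independent of
$X$.
\item[(L2)] $[\fq_1^{(1)}(1),\fq_k(\alpha)]=-k\,\fq_{k+1}(\alpha)$
for $k\ge1$.
\item[(L3)] $[\fP_k(\gamma),\fq_1(\alpha)]=\fq_1^{(k)}(\gamma\alpha)$
for $k\ge0$.
\end{itemize}

\subsection{The generating functions}

A {\em generic class} is a sum $\sum_ax^a\gamma_a$ over a homogeneous
basis of $H^*(X)$, where $x^a$ is a formal variable of the same
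parity as $\gamma_a$. Let $m$, $x_k$ $(k\ge0)$ and $t_k,s_k$
$(k\ge1)$ be independent generic classes. They are even, so they lie
in a commutative ring $A$ together with $K$ and $E$. The derivative
with respect to a generic class is taken in the direction of
$1\in H^0(X)$. Put
$$f(y)=\sum_{k\ge0}x_ky^k,\qquad g(y)=q\,e^{f(y)},\qquad
f(y+m)=\sum_{k\ge0}x_k(m)\,y^k .$$
When the argument $y$ is omitted it is equal to $m$, and a prime
denotes $\p_m$. We define
\begin{align*}
\Gamma(t)&=\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\fq_k(t_k)\Big)\vac,\\
\tau_X&=\sum_{n\ge0}q^n\int_{\Xn}\Gamma(t)\,\Gamma(s)\,
\exp\Big(\sum_{k\ge0}P_k(x_k(m))\Big).
\end{align*}
Setting $m=c_1(L)$ replaces $\mathcal O_{\mathcal Z_n}$ by
$\mathcal O_{\mathcal Z_n}\otimes L$, the universal quotient on the
moduli space of subsheaves of $L$ of colength $n$. So $m$ plays the
role of the integer in the spaces $\mathcal M(m,n)$ of \cite{LQW3}.

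The class $\Gamma(1,0,0,\ldots)$ is the sum of the units of the
$\Xn$. Hence the value of $\tau_X$ at $t=s=(1,0,0,\ldots)$ is
$$Z_X=\sum_{n\ge0}q^n\int_{\Xn}\exp\Big(\sum_{k\ge0}P_k(x_k(m))\Big).$$

\section{The universal potential}\label{sec:potential}

\subsection{Local operators}

\begin{proposition}\label{prop:univ}
There is a unique power series $F$ in $q$ and $x$, with coefficients
in $\Q[K,E,m,t,s]$, such that $\log\tau_X=\int_XF$ for every
projective surface and for the plane.
\end{proposition}

\begin{proof}
The plane gives uniqueness. For existence we may take $m=0$. Call an
operator {\em local} if it is a sum of terms
$:\!\fq_{k_1}\cdots\fq_{k_r}\!\!:(\alpha_{k_1,\ldots,k_r})$ with a
fixed degree $k_1+\cdots+k_r$, where each $\alpha_{k_1,\ldots,k_r}$
is given by an element of $\Q[K,E,t,s][[x]]$ independent of $X$.

Wick's theorem writes a product of local operators as a sum over
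graphs, with a vertex for each factor and an edge for each
contraction. An edge contributes an integer independent of $X$ times
the Poincar\'e pairing. Contracting an edge between distinct vertices
merges them and multiplies their classes. Contracting a loop
multiplies the class by $E$, the self-intersection of the diagonal.
So a connected graph with $b$ independent cycles acts as a single
vertex, whose class is $E^b$ times the product of its classes. If no
operator is left uncontracted, this class is integrated over $X$. In
a commutator of two local operators the disconnected graphs cancel.
The commutator is therefore local when its degree is nonzero.

By (L1), every $\fq_1^{(j)}(\alpha)$ is local. Let
$\fP=\sum_k\fP_k(x_k)$ and $e^{f(y)}=\sum_kg_ky^k$. Since $\fP$
commutes with $\mathfrak d$, (L3) gives
$$e^{\fP}\,\fq_1^{(j)}(\alpha)\,e^{-\fP}
=\sum_{k\ge0}\fq_1^{(j+k)}(g_k\alpha).$$
By (L2) and induction, $e^{\fP}\fq_k(s_k)e^{-\fP}$ is local for all
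$k\ge1$. As $\fP\vac=0$, the series $\tau_X$ is the vacuum
expectation of
$$\exp\Big(-\sum_{k\ge1}\frac{\fq_{-k}(t_k)}k\Big)
\exp\Big(-\sum_{k\ge1}\frac{(-q)^k}{k}\,e^{\fP}\fq_k(s_k)e^{-\fP}\Big).$$
Expand this by Wick's theorem. Finitely many graphs contribute to each
monomial in $q$ and $x$. The value of a graph is the product of the
values of its components, and an ordering of its vertices is a
shuffle of orderings of the components. Hence $\log\tau_X$ is the sum
over connected graphs, which has the required form.
\end{proof}

\begin{remark}
The series $F$ is $O(q)$ and depends on $q,x_0$ only through
$qe^{x_0}$. The derivative of $\log\tau_X$ with respect to $x_0$ in a
direction $\gamma$ is thus $\int_X\gamma\,q\p_qF$. By Poincar\'e
duality, the $A$-valued series $F$ is determined by the scalar series
$\tau_X$. Every equation for $F$ below is therefore a system of
relations among intersection numbers on the $\Xn$.
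\end{remark}

\subsection{The affine plane}

For the box $\square=(i,j)$ of a partition $\la$, let
$c_\square=(j-1)\ep_1+(i-1)\ep_2$, and let $a_\square,l_\square$ be
its arm and leg. Localization gives
\begin{equation}\label{eq:loc}
Z_{\C^2}=\sum_\la\prod_{\square\in\la}
\frac{g(m+c_\square)}
{\big((a_\square+1)\ep_1-l_\square\ep_2\big)
 \big((l_\square+1)\ep_2-a_\square\ep_1\big)} .
\end{equation}
At $t=s=(1,0,\ldots)$ we have $F=E\log Z_{\C^2}$. By homogeneity, the
coefficient of $K^iE^j$ has the form
\begin{equation}\label{eq:shape}
\sum_{n\ge1}g^n\,H_n(f',f'',\ldots)
\end{equation}
with polynomials $H_n$. The term of order $q^2$ in $F$ is $-g/2$
times the divided difference of $g$ at $m,m+\ep_1,m+\ep_2$. Thus
\begin{equation}\label{eq:first}
F=g-g\Big(\frac{g''}{4}+\frac{Kg'''}{12}
+\frac{(K^2-E)\,g''''}{48}+\cdots\Big)+O(q^3).
\end{equation}

\section{Trivial canonical class and the $2$-Toda hierarchy}
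\label{sec:toda}

\subsection{Hierarchies with a nilpotent step}

For a vector field $\xi$ with constant coefficients, put
$$[\xi]_\hbar=\frac{1-e^{-\hbar\xi}}{\hbar}
=\xi-\frac\hbar2\,\xi^2+\cdots .$$
No division by $\hbar$ occurs in the expansion, so $\hbar$ may be
nilpotent. We write $\cyc$ for the sum over the cyclic permutations
of the indices $1,2,3$.

Let $\xi(z)=\sum_kz^k\p_{t_k}$ and $\bar\xi(w)=\sum_kw^k\p_{s_k}$.
The $2$-Toda hierarchy is equivalent to its Fay identities
\cite{Teo}. Write the $\tau$-function as $\exp(-F/\hbar^2)$ times a
function of $m$ whose second multiplicative difference is $-g$. The
identities then read
\begin{gather}
\cyc(z_1-z_2)\exp\big(-[\p_m+\xi(z_1)]_\hbar\,[\p_m+\xi(z_2)]_\hbar\,F\big)=0,
\label{eq:fay1}\\
\begin{aligned}
&\exp\big([\xi(z)]_\hbar\,[\bar\xi(w)]_\hbar\,F\big)\\
&\qquad=1+zw\,g\exp\big([-\p_m]_\hbar\,[\p_m+\xi(z)+\bar\xi(w)]_\hbar\,F\big),
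\end{aligned}\label{eq:fay2}
\end{gather}
together with (\ref{eq:fay1}) for $\bar\xi$. For a constant $\hbar$
in a commutative ring containing $A$, we call these equations the
{\em $2$-Toda hierarchy with step $\hbar$}. The lowest one is
\begin{equation}\label{eq:toda}
\p_{t_1}\p_{s_1}F
=g\exp\Big(-F''-\frac{\hbar^2}{12}F''''-\cdots\Big),
\end{equation}
where the exponent is $[-\p_m]_\hbar[\p_m]_\hbar F$ and contains only
derivatives of even order.

\subsection{The range of the Toda theorem}

\begin{theorem}\label{th:toda}
Let $X$ be a projective surface, or the plane with a subtorus for
which $E\ne0$.
\begin{enumerate}
\item If $K=0$, then $F$ satisfies the $2$-Toda hierarchy with step
$\hbar$ in the ring $A[\hbar]/(\hbar^2+E)$.
\item If $K\neq0$, then $F$ does not satisfy (\ref{eq:toda}) for any
step.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the plane with $(\ep_1,\ep_2)=(\hbar,-\hbar)$. The fixed point
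classes correspond to Schur functions (see \cite{LQW3}). In our
normalization, $\Gamma(t)$ restricts at $\la$ to
$\hbar^{|\la|}h(\la)\,s_\la(t/\hbar)$. Here $h(\la)$ is the hook
product and $s_\la$ is evaluated at the power sums $t_k/\hbar$. Hence
$$\exp(-F/\hbar^2)=\sum_\la s_\la(t/\hbar)\,s_\la(s/\hbar)
\prod_{\square\in\la}\big(-g(m+c_\square)\big).$$
Up to the factor depending only on $m$ and $x$, this is the
$\tau$-function of \cite{LQW3}. So (\ref{eq:fay1}) and
(\ref{eq:fay2}) hold for the universal series at $K=0$, $E=-\hbar^2$.
By Proposition~\ref{prop:univ}, all coefficients in these identities
are polynomials in $\hbar$. They may be specialized to
$A[\hbar]/(\hbar^2+E)$, which gives (1).

When $t_k=s_k=0$ for $k\ge2$, the series $F$ depends on
$q,t_1,s_1,x_0$ through $qt_1s_1e^{x_0}$. So
$\p_{t_1}\p_{s_1}F=\p_{x_0}^2F$ at $t=s=(1,0,\ldots)$. At $m=0$, the
coefficient of $q^2x_3$ on the left side of (\ref{eq:toda}) is $-2K$
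by (\ref{eq:first}). On the right side it is zero. This proves (2).
\end{proof}

\begin{remark}
By the correspondence of \cite{LQW3} and the results of \cite{OP},
$F|_{K=0}$ is, up to normalization and a linear change of the $x_k$,
the stationary Gromov-Witten potential of $\mathbb P^1$ relative to
two points, with $-E$ counting the genus. A projective surface with
$K=0$ sees the part of genus at most one.
\end{remark}

\section{The terms of genus zero and one}\label{sec:genus}

From now on $t=s=(1,0,\ldots)$. In this section all variables are
scalar, and we expand the universal series as
\begin{equation}\label{eq:expand}
F=F_0+KF_1+K^2F_2+EF_3+\cdots .
\end{equation}
We introduce new times $T_1,T_2,\ldots$ and the notation
$$V(y)=\sum_{k\ge1}T_ky^k,\qquad
D(z)=\p_m+\sum_{k\ge1}\frac{z^k}{k}\,\p_{T_k},\qquad
\kappa=\sqrt{-q}.$$
We abbreviate $D(z_i)$ to $D_i$. A dot denotes $\p_{T_1}$.

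\subsection{Two discrete ensembles}

Put
$$B(y)=\frac{\hbar\,\p_y}{e^{\hbar\p_y}-1}\int_0^yV
=\int_0^yV-\frac\hbar2V(y)+\frac{\hbar^2}{12}V'(y)+O(\hbar^4),$$
so that $B(y+\hbar)-B(y)=\hbar V(y)$. For $\beta\in\{1,2\}$, define
$U^{(\beta)}=B(m)-\frac12F$, where $F$ is evaluated at
$$(\ep_1,\ep_2)=\Big(\frac{2\hbar}\beta,-\hbar\Big),\qquad
f(y)=\frac\beta\hbar\big(V(y-\hbar+\ep_1)-V(y-\hbar)\big).$$
The coefficients of $U^{(\beta)}$ are polynomials in $\hbar$. At
$\hbar=0$ both series become
$$\cU=\int_0^mV-\frac12F_0,\qquad f=2V' .$$

Let $y_\ell=y_0+\ell\hbar$ and
$W(\ell)=(\kappa/\hbar)^\ell\,e^{V(y_\ell)/\hbar}/\ell!$. For a
partition $\la$ with at most $r$ parts, put
$\ell_i=2\la_i/\beta+r-i$. Summing over these partitions, define
$$S_r=\sum_\la\Big(\prod_{i<j}(y_{\ell_i}-y_{\ell_j})
\prod_{i=1}^rW(\ell_i)\Big)^\beta .$$

\begin{lemma}\label{lem:ens}
We have
$$S_r=\kappa^{\beta\binom r2}
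\exp\Big(\frac\beta{\hbar^2}\big(U^{(\beta)}|_{m=y_r}-B(y_0)\big)\Big)
\big(1+O(q^{r+1})\big).$$
\end{lemma}

\begin{proof}
The hooks of $2\la=(2\la_1,2\la_2,\ldots)$ are the numbers
$2a_\square+l_\square+1$ and $2a_\square+l_\square+2$, for
$\square\in\la$. So for both values of $\beta$ the denominator in
(\ref{eq:loc}) is $(-\hbar^2)^{|\la|}h(2\la/\beta)^\beta$. By the
hook formula,
$$h(2\la/\beta)^{-1}=\prod_{i<j}(\ell_i-\ell_j)\Big/\prod_i\ell_i!\,.$$
Put $m=y_r$. Adding the box $\square$ to row $i$ moves $y_{\ell_i}$
from $m+c_\square-\hbar$ to $m+c_\square-\hbar+\ep_1$. Hence the term
of $\la$ in $S_r$, divided by the term of $\emptyset$, is the term of
$\la$ in (\ref{eq:loc}). The term of $\emptyset$ is
$\kappa^{\beta\binom r2}\exp(\beta\hbar^{-2}(B(y_r)-B(y_0)))$.
Finally, $\log Z_{\C^2}=F/E=-\beta F/(2\hbar^2)$.
\end{proof}

The term $B(y_0)$ is linear in the times and independent of $r$. It
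cancels from all the ratios used below. We will take $y_0=m-r\hbar$
and let $r\to\infty$, so that the error term disappears as well.

\subsection{The term of genus zero}

We work with series in $z$ over $\Q[m][[T]]((\kappa))$. Put
$$v=\dot{\cU}',\qquad \rho=\kappa\exp(\cU''),\qquad r_\pm=v\pm2\rho,
\qquad \alpha_\pm=\frac{r_\pm'}{4\rho},$$
$$\mu(z)=\Big(\frac{1-zr_-}{1-zr_+}\Big)^{1/2},\qquad\mu_i=\mu(z_i).$$
Since $f=2V'$, we have $\p_{T_1}=2\p_{x_0}$. Equation (\ref{eq:toda})
at $\hbar=0$ says that $\p_{x_0}^2F_0=-\rho^2$, that is,
$\ddot{\cU}=2\rho^2$. Therefore
\begin{equation}\label{eq:flow1}
\dot v=4\rho\rho',\qquad \dot\rho=\rho v',\qquad
\dot r_\pm=\pm2\rho\,r_\pm' .
\end{equation}
For any derivation $d$ in the variables $m,T$, the definition of
$\mu$ gives
\begin{equation}\label{eq:dmu}
d\log\mu=\frac{(\mu^2-1)\,dr_++(\mu^{-2}-1)\,dr_-}{8\rho}.
\end{equation}

\begin{lemma}\label{lem:zero}
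We have
\begin{align}
\kappa(z_1-z_2)\exp(D_1D_2\,\cU)&=\frac{\mu_1-\mu_2}{\mu_1+\mu_2},
\label{eq:two}\\
D(z)\,r_\pm&=\mu(z)^{\pm1}\,r_\pm',\label{eq:flow}\\
D_1D_2D_3\,\cU&=\alpha_+\mu_1\mu_2\mu_3-\frac{\alpha_-}{\mu_1\mu_2\mu_3}.
\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Take $\beta=2$. Then $S_r$ is the Hankel determinant of the measure
with mass $W(\ell)^2$ at $y_\ell$. Let $Q_r$ be its monic orthogonal
polynomials. In this proof a superscript $z$ denotes the shift
$T_k\mapsto T_k-\hbar z^k/(2k)$, which multiplies the measure by
$1-zy$. Heine's formula is $Q_r(1/z)=z^{-r}S_r^z/S_r$. Put
$p_r(z)=Q_{r+1}(1/z)/Q_r(1/z)$. The three-term recurrence and
Christoffel's formula read
$$\frac1z=p_r(z)+v_r+\frac{S_{r+1}S_{r-1}}{S_r^2\,p_{r-1}(z)},\qquad
\frac{S_r\,S_r^{z_1z_2}}{S_r^{z_1}S_r^{z_2}}
=\frac{p_r(z_1)-p_r(z_2)}{1/z_1-1/z_2},$$
with $v_r$ independent of $z$. Insert Lemma~\ref{lem:ens}, let
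$r\to\infty$, and then put $\hbar=0$. With $\tilde D=D-\p_m$, the
ratio $p_r(z)$ becomes $p=z^{-1}\exp(-\tilde D(z)\,\cU')$. Writing
$p_i=p(z_i)$, we obtain
$$\frac1z=p+v+\frac{\rho^2}p,\qquad
\exp\big(\tfrac12\tilde D_1\tilde D_2\,\cU\big)
=\frac{p_1-p_2}{1/z_1-1/z_2}=\frac{p_1p_2}{p_1p_2-\rho^2}.$$
So the left side of (\ref{eq:two}) is
$\rho(p_2-p_1)/(p_1p_2-\rho^2)$. This equals the right side, because
$\mu=(p+\rho)/(p-\rho)$.

Differentiating (\ref{eq:two}) by means of (\ref{eq:dmu}) gives
$$d(D_1D_2\,\cU)=\frac{\mu_1\mu_2\,dr_+-(\mu_1\mu_2)^{-1}dr_-}{4\rho}.$$
Put $z_2=0$, and take $d=\p_m$ and $d=\p_{T_1}$. By
(\ref{eq:flow1}),
$$4D(z)\rho=\mu r_+'-\mu^{-1}r_-',\qquad
2D(z)v=\mu r_+'+\mu^{-1}r_-'.$$
This is (\ref{eq:flow}). Taking $d=D_3$ now gives (\ref{eq:three}).
\end{proof}

\subsection{The term of genus one}

Since $r_\pm'=1+O(\kappa)$, we may define
\begin{equation}\label{eq:Psi}
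\Psi=\log(r_+'r_-')
=\log\big((\dot{\cU}'')^2-\cU'''\,\ddot{\cU}'\big).
\end{equation}
Let $\mathcal T=\sum_k(k+1)(k+2)\,x_{k+2}\,\p_{x_k}$ be the vector
field which varies $f(y)$ by $f''(y)$.

\begin{lemma}\label{lem:one}
We have $24F_3=\Psi+F_0''+\mathcal TF_0$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\rho^{-2}\p_{x_0}^2-\p_m^2$. The part of
(\ref{eq:toda}) linear in $E=-\hbar^2$ gives
$\mathcal LF_3=-F_0''''/12$. From
$\p_{x_0}^2F_0=g\exp(-F_0'')=-\rho^2$ we get
$$\mathcal L\,\mathcal TF_0=-f'',\qquad
\mathcal LF_0''=-\frac{(\rho^2)''}{\rho^2}-F_0'''',\qquad
2(\log\rho)''=f''-F_0''''.$$
Put $\psi_\pm=\log r_\pm'$. By (\ref{eq:flow1}),
$\p_{x_0}\psi_\pm=\pm(\rho'+\rho\psi_\pm')$, and so
$$\p_{x_0}^2\psi_\pm=\rho^2\psi_\pm''+\rho\rho''
\pm\tfrac12(\rho v')'\pm\tfrac12\rho\,r_\pm''.$$
Adding the two cases gives $\mathcal L\Psi=4\rho''/\rho$. Thus
$\mathcal L$ sends both sides of the lemma to $-2F_0''''$. Their
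difference has the form (\ref{eq:shape}) and is killed by
$\rho^2\mathcal L$. This operator multiplies the lowest term
$g^nH_n$ by $n^2$, so the difference is zero.
\end{proof}

The derivatives of $\Psi$ have the denominators $r_\pm'$. In the
following combination these cancel, and what remains is a square.

\begin{lemma}\label{lem:key}
Put $(a,b,c)=(\mu_1^2,\mu_2^2,\mu_3^2)$ and $\Pi=(a-b)(b-c)(c-a)$.
Then
$$\cyc\frac{a-b}{\mu_1\mu_2}\,D_1D_2\Psi
=\frac{\Pi}{2abc}\,(D_1D_2D_3\,\cU)^2 .$$
\end{lemma}

\begin{proof}
Put $\sigma=a+b$, $\pi=ab$ and $\psi=\log r_+'$. By (\ref{eq:dmu}),
$$l_i:=(\log\mu_i)'=\tfrac12(\mu_i^2-1)(\alpha_+-\mu_i^{-2}\alpha_-).$$
By (\ref{eq:flow}) and (\ref{eq:dmu}),
$D_1D_2r_+=\mu_1\mu_2\,r_+'(\psi'+R)$, where
$$R=\tfrac12\big((\sigma-2)\alpha_++(\pi^{-1}-1)\alpha_-\big).$$
Now $D_1D_2\psi=(D_1D_2r_+)'/r_+'-(D_1r_+)'(D_2r_+)'/(r_+')^2$, so
\begin{equation}\label{eq:S}
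\frac{D_1D_2\psi}{\mu_1\mu_2}=\psi''+\psi'R+R'+(l_1+l_2)R-l_1l_2 .
\end{equation}

We must multiply (\ref{eq:S}) by $a-b$ and sum cyclically. This
operation kills
$$1,\quad\sigma,\quad\sigma^2-\pi,\quad\pi^{-1},\quad\sigma\pi^{-2},$$
since each of these, multiplied by $a-b$, has the form
$\pm(a^k-b^k)$. Write $\equiv$ for congruence modulo their linear
combinations with coefficients independent of the $z_i$. Then
$\psi''+\psi'R\equiv0$ and
$$R'\equiv(al_1+bl_2)\,\alpha_+-(l_1+l_2)\,\alpha_-/\pi .$$
So (\ref{eq:S}) is congruent to a quadratic form in $\alpha_\pm$. Its
coefficients are
\begin{align*}
\alpha_+^2:&\quad \frac{(\sigma-2)^2}4+\frac{\sigma^2-2\pi-\sigma}2
 -\frac{\pi-\sigma+1}4\equiv-\frac\pi2,\\
\alpha_+\alpha_-:&\quad \frac{\sigma-2}4\Big(\frac{\sigma-1}\pi-3\Big)
 +\frac{2-\sigma}2+\frac{\sigma(\pi-\sigma+1)}{4\pi}
 \equiv-\frac\sigma{2\pi},\\
\alpha_-^2:&\quad -\frac14\Big(\frac\sigma\pi-2\Big)\Big(\frac1\pi+1\Big)
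 -\frac{\pi-\sigma+1}{4\pi}\equiv0 .
\end{align*}
We have $\cyc(a-b)\pi=-\Pi$ and $\cyc(a-b)\sigma/\pi=\Pi/(abc)$.
Hence $\log r_+'$ contributes
$\frac{\Pi}{2abc}(abc\,\alpha_+^2-\alpha_+\alpha_-)$ to the left side
of the lemma.

The substitution $\kappa\mapsto-\kappa$ exchanges $r_+$ and $r_-$,
inverts each $\mu_i$, and sends $\alpha_\pm$ to $-\alpha_\mp$. It
changes the signs of both $(a-b)/(\mu_1\mu_2)$ and $\Pi/(abc)$. So
$\log r_-'$ contributes
$\frac{\Pi}{2abc}(\alpha_-^2/(abc)-\alpha_+\alpha_-)$. Add the two
contributions and use (\ref{eq:three}).
\end{proof}

\section{Arbitrary surfaces and the BKP hierarchy}\label{sec:bkp}

\subsection{The BKP hierarchy and the weights $(2,-1)$}

Given a series $U(m,T)$ and a step $\hbar$, put
\begin{gather*}
U_{ij}=[D_i]_\hbar[D_j]_\hbar\,U,\qquad
U_{123}=[D_1]_\hbar[D_2]_\hbar[D_3]_\hbar\,U,\\
\vartheta_{ij}=\kappa\,(z_i-z_j)\exp(U_{ij}).
\end{gather*}
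Let $\se_1,\se_2,\se_3$ be the elementary symmetric functions of
$\vartheta_{12},\vartheta_{23},\vartheta_{31}$. We say that $U$
satisfies the {\em BKP hierarchy with step $\hbar$} if
\begin{equation}\label{eq:bkp}
\se_1+\se_3\exp(-\hbar\,U_{123})=0 .
\end{equation}
After division by $\kappa$, this equation involves only
$\kappa^2=-q$.

To recognize it, let $\hbar$ be invertible and put
$\tau_r=\kappa^{\binom r2}\exp(\hbar^{-2}U|_{m=y_r})$. Denote the
Miwa shift $T_k\mapsto T_k-\hbar z_i^k/k$ by a superscript $i$.
Multiplying (\ref{eq:bkp}) at $m=y_r$ by
$\tau_{r-1}^1\tau_{r-1}^2\tau_{r-1}^3/\tau_r$ gives
\begin{equation}\label{eq:four}
\cyc(z_1-z_2)\,\tau_{r-2}^{12}\,\tau_{r-1}^{3}
+(z_1-z_2)(z_2-z_3)(z_3-z_1)\,\tau_r\,\tau_{r-3}^{123}=0 .
\end{equation}
This is the four-term difference form of the large BKP hierarchy of
Kac and van de Leur \cite{KvdL}, cf. \cite{OST}.

\begin{proposition}\label{prop:pf}
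The series $U^{(1)}$ satisfies (\ref{eq:bkp}).
\end{proposition}

\begin{proof}
Take $\beta=1$. By Lemma~\ref{lem:ens}, it suffices to prove
(\ref{eq:four}) with $S$ in place of $\tau$, for large even $r$. In
the exterior algebra of an $r$-dimensional space, consider the
vectors
$$u_\ell=W(\ell)\,(y_\ell^{r-1},\ldots,y_\ell,1),\qquad
\zeta_i=(1,z_i,\ldots,z_i^{r-1}).$$
The sequences $\ell_1>\cdots>\ell_j\ge0$ which occur in $S_j$ are
those in which $\ell_j$ is even and the parities alternate. Let
$\Omega$ be the sum of $u_{\ell_1}\cdots u_{\ell_j}$ over all such
sequences, of all lengths $j\ge0$. Then $\Omega=e^\omega(1+\eta)$,
where
$$\eta=\sum_{\ell\ {\rm even}}u_\ell,\qquad
\omega=\sum_{\ell>\ell',\ \ell\ {\rm odd},\ \ell'\ {\rm even}}
u_\ell\,u_{\ell'} .$$
To see this, admit the indices $\ell=0,1,2,\ldots$ one at a time. An
even $\ell$ adds $u_\ell e^\omega$ to $\Omega$, which replaces $\eta$
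by $\eta+u_\ell$. An odd $\ell$ adds $u_\ell\eta e^\omega$, which
replaces $\omega$ by $\omega+u_\ell\eta$. The sums converge
$\kappa$-adically.

Let $\langle\phi\rangle$ be the top coefficient of $\phi\,e^\omega$.
The $i$-th Miwa shift multiplies $W(\ell)$ by $1-z_iy_\ell$. So the
Vandermonde formula gives
\begin{gather*}
\langle1\rangle=S_r,\qquad \langle\zeta_i\eta\rangle=S_{r-1}^i,\qquad
\langle\zeta_i\zeta_j\rangle=(z_j-z_i)\,S_{r-2}^{ij},\\
\langle\zeta_1\zeta_2\zeta_3\eta\rangle
=(z_1-z_2)(z_2-z_3)(z_3-z_1)\,S_{r-3}^{123}.
\end{gather*}
Now (\ref{eq:four}) is the fermionic Wick formula
$\langle1\rangle\langle\zeta_1\zeta_2\zeta_3\eta\rangle
=\cyc\langle\zeta_1\zeta_2\rangle\langle\zeta_3\eta\rangle$.
\end{proof}

\subsection{The hierarchy of a projective surface}

Let $X$ be projective, and let $F$ be the $A$-valued potential of
$Z_X$. Put $\nu=E+2K^2$, so that $\nu K=\nu E=0$. Take the $T_k$ to
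be generic classes, related to the $x_k$ by the invertible linear
change of variables
\begin{equation}\label{eq:times}
f(y)=2V'(y)+\frac{2K^2-E}{12}\,V'''(y).
\end{equation}
We define
\begin{equation}\label{eq:U}
U=\int_0^mV-\frac K2\,V+\frac{K^2}{12}\,V'
-\frac12\,F+\frac\nu{48}\,F''.
\end{equation}
The first three terms are linear in the times. The operator applied
to $F$ is invertible, so $U$ determines $F$.

\begin{theorem}\label{th:main}
Let $X$ be any smooth connected projective surface.
\begin{enumerate}
\item The series
$$U+\frac{\nu}{48}\log\big((\dot U'')^2-U'''\,\ddot U'\big)$$
satisfies the BKP hierarchy with step $K$.
\item With the step $\hbar=K$, the series $U$ itself satisfies
\begin{equation}\label{eq:main}
\se_1+\se_3\left(\exp(-K\,U_{123})
+\frac{\nu\,U_{123}^2}{6\,(1+\se_2)}\right)=0 .
\end{equation}
\item Among the series of the form (\ref{eq:shape}) with coefficients
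in $H^{\rm even}(X)$, the potential $F$ is the only one for which
(\ref{eq:main}) holds and which equals $\log(1+q)$ at $m=0$,
$f(y)=2\log(1+y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\tilde U$ be $U^{(1)}$ evaluated at $\hbar=K$ and at the
classes $m,T_k$. Proposition~\ref{prop:pf} is an identity whose
coefficients are polynomials in $\hbar$. So $\tilde U$ satisfies the
BKP hierarchy with step $K$. In $\tilde U$, the universal series is
evaluated with $-2K^2=E-\nu$ in place of $E$, and with
$$2V'+\frac{K^2}3V'''=f+\frac\nu{24}f''$$
in place of $f$. By (\ref{eq:expand}) and Lemma~\ref{lem:one}, its
value there is
$$F-\nu F_3+\frac\nu{24}\mathcal TF_0=F-\frac\nu{24}(\Psi+F_0'').$$
Hence
\begin{equation}\label{eq:shift}
\tilde U=U+\frac\nu{48}\Psi .
\end{equation}
In a term multiplied by $\nu$, we may replace $U$ by $\cU$. So
(\ref{eq:Psi}) identifies $\tilde U$ with the series in (1).

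(2) The left side of (\ref{eq:bkp}) vanishes at $\tilde U$. By
(\ref{eq:shift}) and $\nu K=\nu E=0$, its value at $U$ is
\begin{equation}\label{eq:var}
-\frac\nu{48}\cyc\vartheta_{12}(1+\vartheta_{23}\vartheta_{31})\,
D_1D_2\Psi ,
\end{equation}
where the $\vartheta_{ij}$ may be computed from $\cU$ with step $0$.
By (\ref{eq:two}), $\vartheta_{ij}=\tanh\phi_{ij}$ with
$\phi_{ij}=\frac12\log(\mu_i/\mu_j)$. Since
$\phi_{12}+\phi_{23}+\phi_{31}=0$, the addition formulas give
$1+\se_2=(\cosh\phi_{12}\cosh\phi_{23}\cosh\phi_{31})^{-1}$. Using
$\sinh\phi_{12}\cosh\phi_{12}=(a-b)/(4\mu_1\mu_2)$, they also give
$$\vartheta_{12}(1+\vartheta_{23}\vartheta_{31})
=(1+\se_2)\,\frac{a-b}{4\mu_1\mu_2},\qquad
\frac\Pi{abc}=\frac{64\,\se_3}{(1+\se_2)^2}.$$
By Lemma~\ref{lem:key}, the expression (\ref{eq:var}) equals
$-\nu\,\se_3\,U_{123}^2/(6(1+\se_2))$. This is (\ref{eq:main}).

(3) Lehn's formula \cite{Lehn} states that
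$\sum_nc(\On)=\Gamma(1,1,\ldots)$. It is a formal consequence of the
operator formulas of \cite{Lehn}, so it holds for the plane as well.
For $m=0$ and $f=2\log(1+y)$, the integrand of $Z_{\C^2}$ is
$c(\On)^2$. The Heisenberg relations then give
$F=\sum_k(-1)^{k-1}q^k/k=\log(1+q)$.

Suppose that two distinct series have the stated properties. In their
difference, take the lowest power $q^n$ which occurs. In its
coefficient, take the part $H$ whose coefficients in
$H^{\rm even}(X)$ have the lowest degree. Divide (\ref{eq:main}) by
$\kappa$. The term containing $\se_3$ keeps a factor $q$, so its
coefficient of $q^n$ is the same for both series. At $m=0$, and
modulo $q,K,E$, we have $\vartheta_{ij}/\kappa=(z_i-z_j)e^{T_1}$.
Therefore
$$\cyc(z_1-z_2)\,D_1D_2H=0\quad\text{at }m=0,$$
where now $D(z)=\p_m+2\sum_{k\ge0}z^{k+1}\p_{x_k}$. Setting $z_3=0$
and dividing by $2z_1z_2(z_1-z_2)$ gives
\begin{equation}\label{eq:lin}
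2\,\p_{x_i}\p_{x_j}H=\p_{x_{i+j+1}}\p_mH\quad\text{at }m=0,
\qquad i,j\ge0 .
\end{equation}
Since $\p_{x_0}H=nH$, it follows that
$\p_{x_i}\p_{x_j}H=n\,\p_{x_{i+j}}H$ at $m=0$. A solution of these
equations is determined by its linear terms. Hence
$H|_{m=0}=\sum_kh_k\,[y^k]\,e^{nf(y)}$ for finitely many constants
$h_k$, where $[y^k]$ takes the coefficient of $y^k$. The case $i=j=0$
of (\ref{eq:lin}) now reads $2n^2h_k=n(k+1)h_k$. So only $h_{2n-1}$
can be nonzero. The initial condition gives
$0=h_{2n-1}[y^{2n-1}](1+y)^{2n}=2n\,h_{2n-1}$. Thus $H=0$, a
contradiction.
\end{proof}

\begin{remark}
The shift $e^{-K\p_m}$ twists the universal sheaf by $K_X^{-1}$. The
Miwa shift of the times multiplies $g(y)$ by
$(1-z(y+K))/(1-z(y-K))$. At $m=0$ it therefore inserts the ratio of
Chern polynomials $c_{-z}(K_X^{[n]})/c_{-z}((K_X^{-1})^{[n]})$. The
correction in (1) depends only on the $H^0$-components of the
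variables. It vanishes when $2c_1^2+c_2=0$, for example on
$\mathbb P^2$ blown up at $21$ points.
\end{remark}

We end by writing out the lowest equation. Put
$\mathsf C=\cosh(K\p_m/2)$ and $\mathsf D=\frac2K\sinh(K\p_m/2)$,
both expanded in powers of $K$. We have
$$[D(z)]_K=[\p_m]_K+e^{-K\p_m}\Big(z\,\p_{T_1}
+\frac{z^2}2\big(\p_{T_2}-K\p_{T_1}^2\big)\Big)+O(z^3).$$
Take the terms of degree three in $z_1,z_2,z_3$ in (\ref{eq:main}),
and replace $m$ by $m+3K/2$. The result is
$$2\,\mathsf C\ddot U+(\mathsf D\dot U)^2-\mathsf D\,\p_{T_2}U
=-2q\exp\Big(2\,\mathsf C\mathsf D^2U+\frac{E+2K^2}{6}\,(U''')^2\Big).$$
This equation restricts to the locus $T_3=T_4=\cdots=0$, where
$f(y)=x_0+x_1y$. At $m=0$, $x_0=c_1(L)$ and $x_1=1$, the function
$Z_X$ is the generating series of the numbers
$\int_{\Xn}c_1(L^{[n]})^{2n}/(2n)!$. It is thus a counterpart, on
every projective surface, of the Toda equation for Hurwitz numbers
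\cite{Ok} which is derived for the plane at the end of \cite{LQW3}.

\end{document}
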